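\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\clo}{\mathrm{S}^1}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\Diff}{\mathrm{Diff}^1_+}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof that $\mathbb{F}_2 \ltimes \mathbb{Z}^2$ has no faithful
$C^1$ action on the interval or the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\noindent{\bf Abstract.} A.~Navas disproved the converse of Thurston's stability
theorem by showing that the locally indicable group $\mathbb{F}_2 \ltimes \Z^2$ is
not a subgroup of $\Diff(]0,1[)$. We give an elementary proof of this result. Its
ingredients are a separating line in the plane, a ping-pong argument for two
matrices, and the mean value theorem. The companion result for the circle follows by
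lifting to the line.

\medskip

\noindent{\bf MSC-class:} 20B27, 37C85, 37E05.

\section*{Introduction}

A group is {\em locally indicable} if all of its non-trivial finitely generated
subgroups surject onto $\Z$. Thurston \cite{Th} proved that $\Diff([0,1[)$ has this
property, and Navas \cite{Na} found a finitely generated, locally indicable group
that cannot be realized inside it, nor even inside $\Diff(]0,1[)$. His example is
$\mathbb{F}_2 \ltimes \Z^2$, where $\mathbb{F}_2$ is an arbitrary rank-two free
subgroup of $\SL$, acting linearly on $\Z^2$. The purpose of this note is to give a
short proof of his theorem, in the following form.

\bigskip

\noindent{\bf Theorem A.} {\em Let $G$ be a non-solvable subgroup of $\SL$. Every
homomorphism from $G \ltimes \Z^2$ to $\Diff(]0,1[)$ is trivial on $\Z^2$. In
particular, $\mathbb{F}_2 \ltimes \Z^2$ is not isomorphic to a subgroup of
$\Diff(]0,1[)$.}

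\bigskip

Two earlier proofs are closest to ours. The original one \cite{Na} estimates
translation numbers with respect to an invariant Radon measure, makes the maps tangent
to the identity by the M\"uller-Tsuboi conjugacy, and then counts exponentially many
disjoint intervals, after Cantwell and Conlon \cite{CC}. The open interval requires
H\"older's theorem in addition. Later, Bonatti, Monteverde, Navas and Rivas \cite{BMNR}
deduced the case of the closed interval from their classification of the $C^1$ actions
of hyperbolic Abelian-by-cyclic groups, and remarked that the argument extends to the
open interval and the circle. That classification rests on an analysis of the size and
the direction of displacement vectors, in the spirit of Thurston and McCarthy \cite{Mc}.

From \cite{Mc,BMNR} we take the idea that hyperbolicity makes displacements grow, and
we shorten the rest in two ways. First, we follow a single number, the displacement of
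a point divided by the length of an invariant interval around it. This number is less
than $1$, while an inequality between two points of the line forces it to grow
geometrically. No counting, linearization or change of coordinates is needed. Second,
we do not iterate one element of $G$, which would need to have a fixed point. We move
along a reduced word whose letters are chosen so as to remain in a compact set. Thus
the open interval is treated directly.

The second theorem of \cite{Na}, proved there with the help of Margulis' alternative,
is then a corollary of the first.

\bigskip

\noindent{\bf Theorem B.} {\em Let $G$ be a non-solvable subgroup of $\SL$. Every
homomorphism from $G \ltimes \Z^2$ to $\Diff(\clo)$ is trivial on a finite-index
subgroup of $\Z^2$. In particular, it is not injective.}

\bigskip

Several smaller ideas are also borrowed. Claim~\ref{form} below is a version of the
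classical description of the orderings of $\Z^2$ by half-planes. The use of ping-pong,
of a linear form to tell invariant intervals apart, and of the $G$-invariance of
rotation numbers comes from \cite{Na}. Guelman and Liousse \cite{GL} use ratios of
derivatives on short wandering intervals in a Baumslag-Solitar setting. Finally,
Claim~\ref{path} is an elementary deterministic counterpart of the recurrence of
symmetric random walks on the line \cite{DKNP}.


\section{The group and its actions}
\label{group}

The group $\mathbb{F}_2 \ltimes \Z^2$ is finitely generated. It is locally indicable
because a non-trivial subgroup either lies in $\Z^2$ or projects onto a non-trivial
free group. It does act faithfully by homeomorphisms of the interval (see \cite{Na}),
so differentiability must play a role. It will do so only in \S\ref{smooth}.

From now on, $G$ is a non-solvable subgroup of $\SL$. We will use the following
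textbook fact: {\em $G$ contains infinitely many hyperbolic matrices, no two of which
share an eigendirection.} Indeed, elementary Fuchsian groups are cyclic or dihedral
\cite[\S 2.4]{Ka}, so $G$ is non-elementary, and \cite[Theorem 5.1.3]{Be} applies.

We identify $]0,1[$ with $\R$ by a diffeomorphism. Given an action of $G \ltimes \Z^2$,
we write $h_v$ for the map corresponding to $v \in \Z^2$, and we use the same letter
for $g \in G$ and the corresponding map. Thus
$$h_{u+v} = h_u h_v, \qquad g h_v g^{-1} = h_{gv}.$$
The group $G$ also acts on linear forms $\sigma \colon \R^2 \to \R$, by
$(g\sigma)(gv) = \sigma(v)$. We denote the direction of $\sigma \neq 0$ by
$[\sigma] \in \mathbb{RP}^1$, and we use the norm
$$\|\sigma\| = \max_{e \in E} \sigma(e), \qquad \text{where } E = \{\pm(1,0), \pm(0,1)\}.$$


\section{Preliminary arguments: topological constraints}
\label{top}

Let $G \ltimes \Z^2$ act by increasing homeomorphisms of $\R$, and suppose that some
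point $x_0$ is not fixed by $\Z^2$. We say that a nonzero linear form $\sigma$
{\em orients} an interval $J$ if
$$h_v(y) > y \quad \text{for all } y \in J \text{ and all } v \in \Z^2
\text{ with } \sigma(v) > 0.$$
In this case, $g\sigma$ orients $g(J)$ for each $g \in G$. Moreover, {\em intervals
$J,J'$ oriented by non-proportional forms $\sigma,\sigma'$ are disjoint}. Indeed, the
non-empty open cone $\{\sigma > 0 > \sigma'\}$ contains some $v \in \Z^2$, and $h_v$
moves the points of $J$ to the right and those of $J'$ to the left.

\begin{claim}\label{form}
The point $x_0$ lies in a $\Z^2$-invariant open interval $I$ that is oriented by some
nonzero form $\tau$.
\end{claim}

\begin{proof}
The set $P = \{v \in \Z^2 : h_v(x_0) > x_0\}$ is non-empty, is closed under addition,
and does not contain $0$. Its convex hull does not contain $0$ either: a vanishing
convex combination of integer vectors can be chosen with rational coefficients, and
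clearing denominators would give $0 \in P$. Hence some nonzero linear form $\tau$ is
non-negative on $P$.

Let $I$ be the open interval between the infimum and the supremum of the $\Z^2$-orbit
of $x_0$. It is invariant and contains $x_0$. Suppose that $h_v(y) \leq y$ for some
$y \in I$, and take $u,w \in \Z^2$ with $h_u(x_0) < y < h_w(x_0)$. For all $n \geq 1$,
$$h_{u+nv}(x_0) < h_v^n(y) \leq y < h_w(x_0).$$
Thus $w-u-nv \in P$, and so $n\tau(v) \leq \tau(w-u)$. This forces $\tau(v) \leq 0$.
\end{proof}

The next claim is the usual ping-pong argument. It concerns only matrices, and holds
for any nonzero form $\tau$.

\begin{claim}\label{pingpong}
There are hyperbolic elements $a,b \in G$ such that every non-empty reduced word
$s_n \cdots s_1$ in the letters $S = \{a^{\pm 1}, b^{\pm 1}\}$ satisfies
$$[s_n \cdots s_1 \tau] \neq [\tau] \qquad \text{and} \qquad
\|s_n \cdots s_1 \tau\| > 2\, \|s_{n-1} \cdots s_1 \tau\|.$$
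In particular, $a$ and $b$ generate a free group of rank two.
\end{claim}

\begin{proof}
By the fact recalled in \S\ref{group}, there are hyperbolic $a,b \in G$ whose four
eigendirections in the space of forms are distinct and different from $[\tau]$. For
each $s \in S$, choose a neighborhood $U_s \subset \mathbb{RP}^1$ of the expanding
direction of $s$, so that these four sets are pairwise disjoint and miss $[\tau]$.
Note that $U_{s^{-1}}$ is a neighborhood of the contracting direction of $s$. So if
$[\sigma] \notin U_{s^{-1}}$, the expanding component of $\sigma$ has norm at least a
fixed fraction of $\|\sigma\|$. After replacing $a$ and $b$ by large powers, we
therefore have, for each $s \in S$,
$$[\sigma] \notin U_{s^{-1}} \quad \Longrightarrow \quad
[s\sigma] \in U_s \ \text{ and } \ \|s\sigma\| > 2\|\sigma\|.$$
Induction on $n$ now gives $[s_n \cdots s_1\tau] \in U_{s_n}$, together with the
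inequality.
\end{proof}

\begin{claim}\label{path}
There are a compact interval $K$ and an infinite reduced word $\cdots s_2 s_1$ in the
letters $S$ such that the intervals $I_n = s_n \cdots s_1(I)$ lie in $K$ for all large
$n$, and their lengths $|I_n|$ tend to $0$.
\end{claim}

\begin{proof}
Let $K$ be a compact interval containing $x_0$ and the four points $s(x_0)$, $s \in S$.
For every $y \in K$ and $s \in S$, at least one of the points $s(y), s^{-1}(y)$ is in
$K$. Indeed, if $y \geq x_0$, then both are $\geq \min K$ by monotonicity, and one of
them is $\leq y$. The case $y \leq x_0$ is symmetric. We can thus choose successively
$s_1 = a^{\pm 1}$, $s_2 = b^{\pm 1}$, $s_3 = a^{\pm 1}, \ldots$ so that all the points
$s_n \cdots s_1(x_0)$ belong to $K$.

Let $g_n = s_n \cdots s_1$. For $m \neq n$, the element $g_m^{-1} g_n$ of the free
group is non-trivial, so $[g_m\tau] \neq [g_n\tau]$ by Claim~\ref{pingpong}. As
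$g_n\tau$ orients $I_n$, the intervals $I_n$ are pairwise disjoint. They all meet $K$,
and at most two of them contain an endpoint of $K$. The others lie in $K$, so their
lengths have a finite sum.
\end{proof}


\section{The mean value argument: smooth constraints}
\label{smooth}

\subsection{The case of the interval}

Suppose that Theorem A fails, so that the action considered in \S\ref{top} can be taken
to be by $C^1$ diffeomorphisms. With the word given by Claim~\ref{path}, set
$$x_n = s_n \cdots s_1(x_0), \qquad \tau_n = s_n \cdots s_1 \tau.$$
The interval $I_n$ contains $x_n$, is invariant under the normal subgroup $\Z^2$, and
is oriented by $\tau_n$. Choose $e_n \in E$ with $\tau_n(e_n) = \|\tau_n\|$, and let
$f_n = h_{e_n}$. From now on, $n$ is so large that $I_n \subset K$. Since $f_n$
preserves $I_n$ and moves its points to the right, the number
$$r_n = \frac{f_n(x_n) - x_n}{|I_n|}$$
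satisfies $0 < r_n < 1$.

Write $s = s_{n+1}$. By Claim~\ref{pingpong},
$$\tau_{n+1}(e_{n+1} - 2se_n) = \|\tau_{n+1}\| - 2\|\tau_n\| > 0.$$
Hence $f_{n+1} > h_{2se_n} = s f_n^2 s^{-1}$ on $I_{n+1}$. At the point
$x_{n+1} = s(x_n)$, this reads
\begin{equation}\label{order}
f_{n+1}(x_{n+1}) > s\big(f_n^2(x_n)\big).
\end{equation}
Let $c > 0$ be a lower bound on $K$ for the derivatives of the four maps $h_e$,
$e \in E$. Then $f_n^2(x_n) - f_n(x_n) \geq c\,(f_n(x_n) - x_n)$, that is,
\begin{equation}\label{gain}
f_n^2(x_n) - x_n \geq (1+c)\big(f_n(x_n) - x_n\big).
\end{equation}
By \eqref{order}, the mean value theorem and \eqref{gain}, there are
$\xi_n,\eta_n \in I_n$ such that
$$r_{n+1} > \frac{s\big(f_n^2(x_n)\big) - s(x_n)}{|s(I_n)|}
= \frac{s'(\xi_n)}{s'(\eta_n)} \cdot \frac{f_n^2(x_n) - x_n}{|I_n|}
\geq \frac{s'(\xi_n)}{s'(\eta_n)}\,(1+c)\, r_n.$$
The four functions $\log s'$, $s \in S$, are uniformly continuous on $K$, and
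$|I_n| \to 0$. So the quotient of derivatives tends to $1$, and
$r_{n+1} > (1 + c/2)\, r_n$ for all large $n$. This is incompatible with $0 < r_n < 1$,
and Theorem A is proved. \hfill$\square$


\subsection{The case of the circle}

We use Poincar\'e's translation number $\widetilde{\rho}(f) = \lim_n f^n(0)/n$, defined
on the group of increasing homeomorphisms of $\R$ that commute with
$T \colon y \mapsto y+1$ (see \cite{Gh}). It is invariant under conjugacy in this group
and additive on commuting pairs, and $\widetilde{\rho}(T) = 1$. If $f_1,f_2$ are lifts
of commuting circle maps, then $f_1 f_2 f_1^{-1} = T^m f_2$ for some $m \in \Z$.
Applying $\widetilde{\rho}$ gives $m = 0$, so the lifts commute as well.

Let $G \ltimes \Z^2$ act by orientation-preserving $C^1$ diffeomorphisms of
$\clo = \R/\Z$. By the above, taking $\widetilde{\rho}$ of a lift of $h_v$, modulo $1$,
defines a $G$-invariant homomorphism $\rho \colon \Z^2 \to \R/\Z$. Let
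$F = \langle a,b \rangle \subset G$ be a free group as in Claim~\ref{pingpong}. Since
$a$ is hyperbolic, the integer $k = |\det(a - \mathrm{Id})|$ is nonzero, and $\rho$
vanishes on $(a - \mathrm{Id})\Z^2 \supset k\Z^2$. Each $h_{kv}$ therefore has a unique
lift $H_v$ with $\widetilde{\rho}(H_v) = 0$. By uniqueness,
$$H_{u+v} = H_u H_v, \qquad \widetilde{g} H_v \widetilde{g}^{\,-1} = H_{gv}$$
for every lift $\widetilde{g}$ of an element $g \in F$. As $F$ is free, the maps $H_v$
and any lifts of $a$ and $b$ define an action of $F \ltimes \Z^2$ by $C^1$
diffeomorphisms of $\R$. By Theorem A, all the maps $H_v$ are the identity. Hence
$k\Z^2$ acts trivially on the circle, which proves Theorem B. \hfill$\square$


\begin{small}
\begin{thebibliography}{99}

\bibitem{Be} A.~F.~Beardon. {\em The Geometry of Discrete Groups.} Graduate Texts in
Mathematics {\bf 91}, Springer (1983).

\bibitem{BMNR} C.~Bonatti, I.~Monteverde, A.~Navas and C.~Rivas. Rigidity for $C^1$
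actions on the interval arising from hyperbolicity I: solvable groups. {\em Math. Z.}
{\bf 286} (2017), 919--949.

\bibitem{CC} J.~Cantwell and L.~Conlon. An interesting class of $C^1$ foliations.
{\em Topology Appl.} {\bf 126} (2002), 281--297.

\bibitem{DKNP} B.~Deroin, V.~Kleptsyn, A.~Navas and K.~Parwani. Symmetric random walks
on $\mathrm{Homeo}^+(\R)$. {\em Ann. Probab.} {\bf 41} (2013), 2066--2089.

\bibitem{Gh} \'E.~Ghys. Groups acting on the circle. {\em Enseign. Math.} {\bf 47}
(2001), 329--407.

\bibitem{GL} N.~Guelman and I.~Liousse. $C^1$-actions of Baumslag-Solitar groups on
$S^1$. {\em Algebr. Geom. Topol.} {\bf 11} (2011), 1701--1707.

\bibitem{Ka} S.~Katok. {\em Fuchsian Groups.} University of Chicago Press (1992).

\bibitem{Mc} A.~E.~McCarthy. Rigidity of trivial actions of abelian-by-cyclic groups.
{\em Proc. Amer. Math. Soc.} {\bf 138} (2010), 1395--1403.

\bibitem{Na} A.~Navas. A finitely generated, locally indicable group with no faithful
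action by $C^1$ diffeomorphisms of the interval. {\em Geom. Topol.} {\bf 14} (2010),
573--584.

\bibitem{Th} W.~Thurston. A generalization of the Reeb stability theorem.
{\em Topology} {\bf 13} (1974), 347--352.

\end{thebibliography}
\end{small}

\end{document}
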